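\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\bG}{\mathbb G}\nc{\bQ}{\mathbb Q}\nc{\bR}{\mathbb R}\nc{\bT}{\mathbb T}
\nc{\bZ}{\mathbb Z}\nc{\bF}{\mathbb F}
\nc{\cA}{\mathcal A}\nc{\cB}{\mathcal B}\nc{\cE}{\mathcal E}\nc{\cF}{\mathcal F}
\nc{\cG}{\mathcal G}\nc{\cL}{\mathcal L}\nc{\cM}{\mathcal M}\nc{\cO}{\mathcal O}
\nc{\cQ}{\mathcal Q}\nc{\cR}{\mathcal R}\nc{\cV}{\mathcal V}\nc{\cW}{\mathcal W}
\nc{\al}{\alpha}\nc{\be}{\beta}\nc{\ga}{\gamma}\nc{\la}{\lambda}\nc{\om}{\omega}
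\nc{\si}{\sigma}\nc{\ve}{\varepsilon}\nc{\La}{\Lambda}
\nc{\ula}{{\underline\lambda}}\nc{\unu}{{\underline\nu}}
\nc{\Gr}{\mathrm{Gr}}\nc{\GL}{\mathrm{GL}}
\nc{\Hom}{\operatorname{Hom}}\nc{\RHom}{\operatorname{RHom}}
\nc{\Ext}{\operatorname{Ext}}\nc{\End}{\operatorname{End}}
\nc{\Coh}{\operatorname{Coh}}\nc{\ch}{\operatorname{ch}}
\nc{\Sym}{\operatorname{Sym}}\nc{\add}{\operatorname{add}}
\nc{\shom}{\mathcal H\mathit{om}}\nc{\send}{\mathcal E\mathit{nd}}
\nc{\mods}{\text{-}\mathrm{mod}}
\nc{\pr}[2]{\langle #1,#2\rangle}
\nc{\wh}{\widehat}\nc{\wti}{\widetilde}\nc{\ol}{\overline}

\title[Noncommutative resolutions in all types]
{Noncommutative resolutions of affine Schubert varieties in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group, and let $\wti\Gr^\ula\to\ol\Gr^\la$ be the resolution of an affine Schubert variety attached to a sequence of minuscule coweights. In characteristic zero and in large characteristic, we construct $G(\cO)\rtimes\bG_m$-equivariant relative tilting generators for this resolution. Up to multiplicities of summands, they restrict on the transversal slice to tilting generators given by quantization in positive characteristic. This proves a conjecture of Dumanski and Krylov, who treated $\GL_n$, and gives noncommutative resolutions and perversely-exotic t-structures in every type. The main step is to show that the tilting summands on the slice are triangular with respect to explicit tautological bundles.
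\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{t-structures from tilting generators}
A tilting generator on a resolution of singularities replaces coherent sheaves on the resolution by modules over a noncommutative algebra on the base. Suppose that the generator is equivariant for a group with finitely many orbits on the base, and that the dimensions of the orbits have the same parity. Then perverse coherent modules \cite{AB10} form an abelian category of finite length, and its simple objects give a basis in the equivariant K-theory of the resolution.

Bezrukavnikov and Mirkovi\'c \cite{BM13} carried this out for the Springer resolution. Dumanski and Krylov \cite{DK26} did so for resolutions of affine Schubert varieties of $\GL_n$, and matched the resulting basis with a Kazhdan--Lusztig basis. Earlier, Cautis and Koppensteiner \cite{CK20} had defined t-structures on the same type A varieties by means of categorical actions.

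Let now $G$ be any connected reductive group over an algebraically closed field $\Bbbk$, and let $\cO=\Bbbk[[t]]$. Fix dominant minuscule coweights $\ula=(\la_1,\dots,\la_m)$ with sum $\la$, and consider the convolution morphism
\[
\pi\colon X=\wti\Gr^\ula\longrightarrow Y=\ol\Gr^\la .
\]
Let $\Gr^\om$ be the closed $G(\cO)$-orbit in $Y$, let $\cW\subset Y$ be the transversal slice to it at $t^\om$, and put $Z=\pi^{-1}(\cW)$. Then $Z\to\cW$ is a conical symplectic resolution \cite{KWWY14}. Tilting generators on such resolutions are produced by splitting a Frobenius-constant quantization in positive characteristic \cite{BK04,Kal08}; for Coulomb branches, Webster \cite{Web19} made them explicit.

Conjecture~4.1 of \cite{DK26} states that one of these generators on $Z$ is the restriction of a $G(\cO)\rtimes\bG_m$-equivariant sheaf on $X$. The group $G(\cO)$ is not reductive and does not preserve $Z$, so rigidity of tilting bundles gives neither the extension nor the equivariance. The proof for $\GL_n$ in \cite{DK26} pulls a bundle back from a partial Springer resolution, along a morphism that is special to type A. As far as we know, the conjecture was open in all other types.

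\subsection{The main results}
Two vector bundles are \emph{equiconstituted} if each is a direct summand of a sum of copies of the other. Equiconstituted tilting generators have Morita-equivalent endomorphism algebras and define the same t-structure. The multiplicities in a splitting bundle depend on the auxiliary prime, and we consider the generators coming from quantization up to this equivalence. The generators of \cite{DK26} are compared with the quantization of the slice in the same sense, see \cite[Proposition~4.12]{DK26}.

In Definition~\ref{def:slope} we say when a tilting generator on $Z$ has \emph{slope} $s$. This is a condition on torus weights at the fixed points. The parameter $s$ is a real vector, which is \emph{generic} if it avoids a certain locally finite set of hyperplanes.

\begin{thm}\label{thm:main}
Let $G$ and $\ula$ be arbitrary, and let $s$ be a generic slope. Assume that the characteristic of $\Bbbk$ is zero or sufficiently large.
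\begin{enumerate}[(a)]
\item Quantization in positive characteristic yields a tilting generator $E_s$ of slope $s$ on $Z$. All tilting generators of slope $s$ are equiconstituted.
\item There is a $G(\cO)\rtimes\bG_m$-equivariant vector bundle $\cE$ on $X$ such that $\cE|_Z$ is equiconstituted with $E_s$.
\item The bundle $\cE$ is a relative tilting generator for $\pi$. With $\cA=\pi_*\send(\cE)$, the functor $R\pi_*\shom(\cE,-)$ gives equivalences
\[
D^b\Coh(X)\simeq D^b(\cA\mods),\qquad
D^b\Coh^{G(\cO)\rtimes\bG_m}(X)\simeq D^b(\cA\mods^{G(\cO)\rtimes\bG_m}).
\]
\end{enumerate}
\end{thm}

Thus \cite[Conjecture~4.1]{DK26} holds for every $G$, and \cite[Theorem~4.5]{DK26} extends to types $\mathrm B$, $\mathrm C$, $\mathrm D$, $\mathrm E_6$, $\mathrm E_7$, which are all the remaining types with a nonzero minuscule coweight. The conjecture asks for one generator, and we extend the generator of every generic slope.

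\begin{cor}\label{cor:t}
Perverse coherent $\cA$-modules define a t-structure on $D^b\Coh^{G(\cO)\rtimes\bG_m}(X)$, the perversely-exotic t-structure of slope $s$. It does not depend on the choice of $\cE$. Its heart has finite length, so the simple objects give a basis of $K^{G(\cO)\rtimes\bG_m}(X)$.
\end{cor}

\subsection{Outline of arguments}

\subsubsection{Triangularity}
The variety $X$ is a tower of flag varieties, so it carries many equivariant bundles, which we call tautological. We order the indecomposable summands $P_b$ of $E_s$ so that the following holds. For each $b$, some tautological bundle is represented on $Z$ by a complex of summands of $E_s$ that contains $P_b$ in degree zero, and only earlier summands in the other degrees (Proposition~\ref{prop:triangular}). If the earlier summands already occur in a suitable equivariant bundle on $X$, the unwanted terms can be removed by equivariant cones. This last step is a relative, equivariant form of the familiar construction of tilting bundles by universal extensions, cf.\ \cite{VdB04,TU10}.

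\subsubsection{Leading weights}
To find the tautological bundles, we attach to a bundle on $Z$ a leading weight at a leading fixed point. Measuring weights at fixed points against a slope is an idea from the theory of K-theoretic stable envelopes \cite{Oko17}; see \cite{Hik20} for its expected relation to tilting bundles. The new point is that, for a given leading point, the smallest possible leading weight is reached by a single tautological bundle (Proposition~\ref{prop:minimal}). These bundles are analogues of the Steinberg basis \cite{Ste75}.

\subsubsection{Generation}
We need splitting bundles of prescribed slope to be generators. Losev \cite{Los21} notes that the general construction of \cite{Kal08} has gaps, so we do not use its estimates. We take the splitting from \cite{BV24,KT21}, and prove generation directly, again by leading weights (Proposition~\ref{prop:generation}).

\subsection{Directions for future research}
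We do not give an algebraic description of the basis of Corollary~\ref{cor:t} outside type A, and we do not treat small characteristics. We also do not know which multiplicities of the summands of $E_s$ can occur in $\cE|_Z$.

\subsection{Organization of the paper}
Section~\ref{sec:taut} contains the combinatorics of tautological bundles. Section~\ref{sec:slope} proves Theorem~\ref{thm:main}(a). Section~\ref{sec:ext} proves the remaining statements.

\section{Leading weights of tautological bundles}\label{sec:taut}

In this section, we fix notation and construct the tautological bundles used in the proof.

\subsection{General setting}\label{subsec:setting}
Our varieties depend only on the images of the $\la_j$ in the adjoint group. They do not change if we drop a central $\la_j$, or replace $\la_j$ by the sequence of its components in the simple factors. Until Section~\ref{subsec:proof}, we therefore assume that $G$ has connected center and simply connected derived group, and that each $\la_j$ is nontrivial on exactly one simple factor.

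Let $T\subset G$ be a maximal torus with character lattice $\La$, and let $\bT=T\times\bG_m$, where $\bG_m$ is the loop rotation. Let $W$ be the Weyl group, $\Delta^+$ the set of positive roots, $\al_i$ ($i\in I$) the simple roots and $r_i$ the simple reflections. A coweight $\mu$ defines a Levi subgroup $L_\mu$, with Weyl group $W_\mu$, positive roots $\Delta^+_\mu$ and their half-sum $\rho_\mu$. We write $w_\mu$ for the shortest element of $W$ taking the dominant element $\kappa$ of $W\mu$ to $\mu$. Then $w_\mu\Delta^+_\kappa=\Delta_\mu^+$.

Put $H=G(\cO/t^n)\rtimes\bG_m$ with $n\gg0$; this group acts on $X$ and $Y$. We use the following standard facts, see \cite{KWWY14} for the first two.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The slice $\cW$ is affine and $L_\om$-stable, and loop rotation contracts it to $t^\om$. Let $U\subset G$ be generated by the root subgroups with $\pr\al\om=1$. Then $U\times\cW\to Y$ is an open embedding, and the $H$-translates of its image cover $Y$. In particular, $H\times\cW\to Y$ is smooth and surjective.
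\item The morphism $Z\to\cW$ is a conical symplectic resolution, with $T$-invariant symplectic form. We put $\dim Z=2d$.
\item The set $Z^T$ consists of the sequences $y=(\mu_1,\dots,\mu_m)$ with $\mu_j\in W\la_j$ and $\sum\mu_j=\om$. The $j$-th step of the tower $X$ contributes to $T_yX$ the roots $\al$ with $\pr\al{\mu_j}=1$.
\end{enumerate}
Consequently, the weights of $T_yZ$ are roots, and both $\al$ and $-\al$ have multiplicity
\begin{equation}\label{eq:mult}
n_\al(y)=\tfrac12\Big(\sum_{j=1}^m|\pr\al{\mu_j}|-|\pr\al\om|\Big).
\end{equation}

A point of $X$ is a chain of $m$ modifications of $G$-bundles on the formal disc. The $j$-th modification is a reduction of the fiber at $t=0$ of the preceding bundle to a parabolic subgroup with Levi factor $L_{\la_j}$. So the irreducible representation $V_j(\nu_j)$ of $L_{\la_j}$ with highest weight $\nu_j$ defines an $H$-equivariant bundle on $X$. We call the tensor product of these bundles over $j$ \emph{tautological}. Its $T$-character at $y$ is $\prod_{j=1}^m w_{\mu_j}\ch V_j(\nu_j)$.

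Homogeneous bundles span $K^T(\Gr^{\la_1})$ over $\bZ[\La]$ by \cite{Ste75}, and $X\to\Gr^{\la_1}$ is $T$-equivariantly trivial over each Schubert cell. By induction on $m$, tautological bundles span $K^T(X)$ over $\bZ[\La]$. By \ref{G1}, their restrictions span $K^T(Z)$. In the same way, tautological line bundles generate $\operatorname{Pic}(Z)$.

\subsection{Slopes and levels}\label{subsec:levels}
Put $\iota(\mu)=\sum_{\al>0}\pr\al\mu\al$ and $(\mu,\mu')=\pr{\iota(\mu)}{\mu'}$. Then $\iota(\al^\vee)=d_\al\al$, where $d_\al=(\al^\vee,\al^\vee)/2$; we write $d_i=d_{\al_i}$. Up to a constant, the weight of a tautological line bundle at $y$ is $\sum_js_j\iota(\mu_j)$, where $(s_j)$ runs over a lattice of full rank in $\bQ^m$.

Let $\la_{m+1}$ be the dominant element of $W(-\om)$, and set
\[
F=\Big\{x=(\mu_1,\dots,\mu_{m+1})\ \Big|\ \mu_j\in W\la_j,\ \sum\mu_j=0\Big\}.
\]
The group $W$ acts on $F$ diagonally. We identify $Z^T$ with the subset $\{\mu_{m+1}=-\om\}$, so that $F=W\cdot Z^T$.

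Fix a regular dominant element $\si$ of the coroot lattice such that $(-,\si)$ is injective on each $W\la_j$. A \emph{slope} is a vector $s\in\bR^{m+1}$. For $\tau\in W\si$ and $x\in F$, define
\[
\theta_\tau(x)=\sum_{j=1}^{m+1}\Big(s_j(\mu_j,\tau)+\tfrac14\sum_{\al>0}\big|\pr\al{\mu_j}\pr\al\tau\big|\Big).
\]
Then $\theta_{w\tau}(wx)=\theta_\tau(x)$, and
\begin{equation}\label{eq:vartheta}
\theta_\si(x)=\mathrm{const}-\sum_j\pr{\vartheta_j(\mu_j)}\si,
\qquad\text{where }\vartheta_j(\mu)=\tfrac12\rho_\mu-s_j\iota(\mu).
\end{equation}
We call $s$ \emph{generic} if $\theta_\si(x)-\theta_\si(x')\notin\bZ$ for all $x\ne x'$ in $F$. By the choice of $\si$, this excludes a locally finite union of hyperplanes. From now on, $s$ is generic.

Let $\cR$ be the $\bQ$-span of the functions $F\to\bQ[\La]$ of the form $x\mapsto\prod_{j=1}^{m+1}\phi_j(\mu_j)$, where each $\phi_j\colon W\la_j\to\bQ[\La]$ is $W$-equivariant. The \emph{level} of a nonzero $\phi\in\cR$ is
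\[
\ell(\phi)=\max\{\pr\chi\si-\theta_\si(x)\mid x\in F,\ e^\chi\text{ occurs in }\phi(x)\}.
\]
By genericity, the maximum is attained at a single $x$, the \emph{leading point} of $\phi$. For a sequence $\unu=(\nu_1,\dots,\nu_{m+1})$ of $L_{\la_j}$-dominant weights, put
\[
\phi_\unu(x)=\prod_{j=1}^{m+1}w_{\mu_j}\ch V_j(\nu_j).
\]
The rest of the section proves the following.

\begin{prop}\label{prop:minimal}
For every $x\in F$ there is $\unu$ such that $\phi_\unu$ has leading point $x$, and $\ell(\phi_\unu)\le\ell(\phi)$ for every $\phi\in\cR$ with leading point $x$.
\end{prop}

\subsection{The case of one minuscule coweight}
Let $\kappa$ be a dominant minuscule coweight and $\Pi=\Delta^+\setminus\Delta^+_\kappa$. Write $\be\le\be'$ if $\be'-\be$ is a sum of elements of $\Delta_\kappa^+$. For $\mu\in W\kappa$, the set $J(\mu)=\{\be\in\Pi\mid w_\mu\be<0\}$ is a lower set in $\Pi$. It is the inversion set of $w_\mu$, so it determines $\mu$. The next lemma is known from the theory of minuscule posets \cite{Pro84,Stem01}; we include a proof.

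\begin{lem}\label{lem:colors}
Every lower set has the form $J(\mu)$, and there is a map $c\colon\Pi\to I$ with the following properties.
\begin{enumerate}[(a)]
\item If $\be$ is minimal in $\Pi\setminus J(\mu)$ and $i=c(\be)$, then $w_\mu\be=\al_i$, $w_{r_i\mu}=r_iw_\mu$, and $J(r_i\mu)=J(\mu)\cup\{\be\}$.
\item If $\be'$ covers $\be$, then $c(\be)$ and $c(\be')$ are adjacent in the Dynkin diagram, $\ga=\be'-\be$ lies in $\Delta_\kappa^+$, and $d_\ga\le\max(d_{c(\be)},d_{c(\be')})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\be$ be minimal in $\Pi\setminus J(\mu)$. Suppose that $w_\mu\be=\ga_1+\ga_2$ with $\ga_1,\ga_2\in\Delta^+$. Since $\mu$ is minuscule, we may assume $\pr{\ga_1}\mu=1$ and $\pr{\ga_2}\mu=0$. Then $w_\mu^{-1}\ga_1$ is a smaller element of $\Pi\setminus J(\mu)$, a contradiction. So $w_\mu\be$ is a simple root $\al_i$. The inversion set of $r_iw_\mu$ is $J(\mu)\cup\{\be\}\subset\Pi$, whence $r_iw_\mu=w_{r_i\mu}$. By induction, all lower sets occur.

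If $\be'$ is another minimal element and $w_\mu\be'=\al_{i'}$, then $\pr{\al_i+\al_{i'}}\mu=2$. So $\al_i+\al_{i'}$ is not a root, and $r_{i'}\al_i=\al_i$. Thus $i$ does not change when $\be'$ is added to $J(\mu)$. Since $J(\mu)$ is obtained from $\{\ga\mid\ga<\be\}$ by such additions, $i$ depends only on $\be$. This proves (a).

For (b), take $J(\mu)=\{\ga\mid\ga<\be'\}\setminus\{\be\}$ and put $i=c(\be)$, $i'=c(\be')$. Applying (a) twice gives $w_\mu(\be'-\be)=r_i\al_{i'}-\al_i$. This is a sum of positive roots, so $i$ and $i'$ are adjacent. It then lies in the $\al_i$-string through $\al_{i'}$, so it is a root of the rank two system with basis $\al_i,\al_{i'}$.
\end{proof}

For $g\in\La_\bR$ and a root $\al$, put $g[\al]=\pr g{\al^\vee}/d_\al$. This is additive in $\al$, because $\iota(\al^\vee/d_\al)=\al$. Call $u\in\bR^I$ \emph{admissible} if
\[
|u_i-u_{i'}|\le\frac1{2\max(d_i,d_{i'})}\quad\text{for all adjacent }i,i'.
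\]

\begin{lem}\label{lem:one}
Let $u$ be admissible, and let $\xi$ be a real linear function on coweights with $\xi(\al_i^\vee)=u_i(\al_i^\vee,\si)$ for all $i$. Suppose that $\mu\in W\kappa$ and $\chi\in\La$ satisfy
\begin{equation}\label{eq:local}
(\chi+\tfrac12\rho_\mu)[\al_i]>u_i\pr{\al_i}\mu\quad\text{for all }i\in I.
\end{equation}
Then $\nu=w_\mu^{-1}\chi$ is $L_\kappa$-dominant, and the function
\begin{equation}\label{eq:function}
\mu'\longmapsto\pr{w_{\mu'}\nu+\tfrac12\rho_{\mu'}}\si-\xi(\mu')
\end{equation}
on $W\kappa$ attains its maximum only at $\mu$.
\end{lem}

\begin{proof}
Put $w=w_\mu$ and $g=\nu+\frac12\rho_\kappa$. For $\be\in\Pi$, put $f(\be)=g[\be]-u_{c(\be)}$. If $\be'=\be+\ga$ covers $\be$, then Lemma~\ref{lem:colors}(b) gives
\begin{equation}\label{eq:cover}
d_\ga\big(f(\be')-f(\be)\big)=\pr\nu{\ga^\vee}+\tfrac12\pr{\rho_\kappa}{\ga^\vee}+\ve,\qquad|\ve|\le\tfrac12 .
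\end{equation}
We prove the following two claims together, by induction on the height of the positive root $\pm w\be$:
\begin{enumerate}[(i)]
\item if $\be\in\Pi$, then $f(\be)<0$ for $\be\in J(\mu)$, and $f(\be)>0$ otherwise;
\item if $\be\in\Delta_\kappa^+$, then $\pr\nu{\be^\vee}\ge0$.
\end{enumerate}

Let $\be\in\Pi\setminus J(\mu)$. If $\be$ is minimal in this set, then $w\be=\al_{c(\be)}$, and (i) is \eqref{eq:local}. Otherwise $\be$ covers some $\be-\ga\notin J(\mu)$. The roots $w(\be-\ga)$ and $w\ga$ are positive with sum $w\be$, so the induction hypothesis applies to both. Since $\pr{\rho_\kappa}{\ga^\vee}\ge1$, formula \eqref{eq:cover} gives $f(\be)\ge f(\be-\ga)>0$.

Let $\be\in J(\mu)$. If $\be$ is maximal in $J(\mu)$, then $w\be=-\al_{c(\be)}$, and (i) is again \eqref{eq:local}. Otherwise $\be$ is covered by some $\be+\ga\in J(\mu)$. We have $-w\be=-w(\be+\ga)+w\ga$, and in the same way $f(\be)\le f(\be+\ga)<0$.

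Let $\be\in\Delta_\kappa^+$. If $\be$ is not simple, it is a sum of two elements of $\Delta_\kappa^+$, and we use induction and the additivity of $\nu[-]$. If $\be$ and $w\be$ are both simple, then \eqref{eq:local} reads $\pr\nu{\be^\vee}+\frac12>0$. In the remaining case, $\be$ is simple and $w\be=\ga_1+\ga_2$ with $\ga_1,\ga_2\in\Delta^+$. These two roots do not both lie in $\Delta_\mu^+$, so we may assume $\pr{\ga_1}\mu=1$ and $\pr{\ga_2}\mu=-1$. Then $\be_1=w^{-1}\ga_1\in\Pi\setminus J(\mu)$ and $\be_2=-w^{-1}\ga_2\in J(\mu)$ differ by the simple root $\be$, so $\be_1$ covers $\be_2$. By induction, $f(\be_1)>0>f(\be_2)$. Now \eqref{eq:cover} gives $\pr\nu{\be^\vee}>-1$. This completes the induction.

Finally, the function \eqref{eq:function} equals $\pr{w_{\mu'}g}\si-\xi(\mu')$. By Lemma~\ref{lem:colors}(a), adding to $J(\mu')$ an element $\be$ with $c(\be)=i$ changes it by
\[
-\pr g{\be^\vee}\pr{\al_i}\si+\xi(\al_i^\vee)=-(\al_i^\vee,\si)f(\be).
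\]
So it equals a constant minus $\sum_{\be\in J(\mu')}(\al_{c(\be)}^\vee,\si)f(\be)$. By (i), it is maximal only for $J(\mu')=J(\mu)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:minimal}}
Fix $x=(\mu_1,\dots,\mu_{m+1})\in F$. The function $\xi$ of Lemma~\ref{lem:one} will serve as a Lagrange multiplier for the constraint $\sum\mu_j=0$.

\subsubsection{Construction of $\unu$}
For $i\in I$ and $z\in\bR$, put
\[
\ve_{ij}=\pr{\al_i}{\mu_j},\qquad b_{ij}=\pr{\vartheta_j(\mu_j)}{\al_i^\vee},\qquad
k_{ij}(z)=\lfloor\ve_{ij}z-b_{ij}\rfloor+1 .
\]
If $\ve_{ij}=0$, then $b_{ij}=\frac12$ and $k_{ij}=0$. Otherwise $k_{ij}$ jumps by $\ve_{ij}$ at the points of $\ve_{ij}b_{ij}+\bZ$. Since $\sum_j\ve_{ij}=0$, the function $\sum_jk_{ij}$ has period $1$. Choose $z_i$ that minimizes it among the points where none of the $k_{ij}$ jumps.

We are free to shift each $z_i$ by an integer, and we do it so that $u_i=z_i/d_i$ is admissible. This is possible for the following reason. Root each component of the Dynkin diagram at a vertex with the smallest $d_i$. Then $d_i$ does not decrease away from the root. If $u_i$ has been fixed and $i'$ is a child of $i$, we can move $u_{i'}$ to within $1/(2d_{i'})$ of $u_i$.

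From now on $k_{ij}=k_{ij}(z_i)$. Choose $\chi_j\in\La$ with $\pr{\chi_j}{\al_i^\vee}=k_{ij}$ for all $i$, and put $\nu_j=w_{\mu_j}^{-1}\chi_j$. The inequalities $k_{ij}+b_{ij}>\ve_{ij}z_i$ are exactly \eqref{eq:local} for $\mu_j$, $\chi_j$ and the admissible vector $(u_i+s_j)_{i\in I}$. Choose $\xi$ for $u$ as in Lemma~\ref{lem:one}, and apply that lemma with $\xi+s_j(-,\si)$. We find that $\nu_j$ is $L_{\la_j}$-dominant, and that
\[
\pr{w_{\mu'}\nu_j+\vartheta_j(\mu')}\si-\xi(\mu'),\qquad\mu'\in W\la_j,
\]
is maximal only at $\mu'=\mu_j$. When we sum over $j$ at a point of $F$, the terms with $\xi$ cancel. Moreover, $w_{\mu'}\nu_j$ is the weight of $w_{\mu'}\ch V_j(\nu_j)$ with the largest pairing with $\si$. By \eqref{eq:vartheta}, the leading point of $\phi_\unu$ is $x$, and
\begin{equation}\label{eq:levelnu}
\ell(\phi_\unu)=\sum_j\pr{\chi_j}\si-\theta_\si(x).
\end{equation}

\subsubsection{The lower bound}
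Let $\phi\in\cR$ have leading point $x$, and let $e^\chi$ be a monomial of $\phi(x)$ with the largest $\pr\chi\si$. The coweight $\si$ is a positive combination of simple coroots. So by \eqref{eq:levelnu}, it suffices to prove
\begin{equation}\label{eq:goal}
\pr\chi{\al_i^\vee}\ge\sum_jk_{ij}\quad\text{for all }i\in I.
\end{equation}
Fix $i$ and drop it from the notation; thus $\al=\al_i$, $r=r_i$, $z=z_i$.

For $\ve_j\ne0$, let $a_j$ be the point of $\ve_jb_j+\bZ$ in the interval $(z,z+1)$. Then
\[
k_j=a_j-b_j\ \text{ if }\ve_j=1,\qquad k_j=1-a_j-b_j\ \text{ if }\ve_j=-1 .
\]
The minimality of $z$ means that $\sum_{a_j\le a}\ve_j\ge0$ for all $a$. Hence the indices with $\ve_j\ne0$ can be split into pairs $q=(j,j')$ with $\ve_j=1$, $\ve_{j'}=-1$ and $a_j\le a_{j'}$. For such a pair,
\begin{equation}\label{eq:Nq}
N_q:=k_j+k_{j'}-1\le-b_j-b_{j'} .
\end{equation}
For a set $S$ of these pairs, let $x_S$ be obtained from $x$ by applying $r$ to both entries of each pair in $S$. It lies in $F$. Put $N_S=\sum_{q\in S}N_q$ and
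\[
\Sigma(\phi)=\sum_S(-1)^{|S|}e^{N_S\al}\phi(x_S).
\]

If $\ve_j\ne0$, then $\vartheta_j(r\mu_j)=r\vartheta_j(\mu_j)=\vartheta_j(\mu_j)-b_j\al$. So \eqref{eq:vartheta} and \eqref{eq:Nq} give $N_S\pr\al\si\le\theta_\si(x)-\theta_\si(x_S)$. If $S\neq\varnothing$ and $e^{\chi'}$ occurs in $\phi(x_S)$, it follows that
\[
\pr{\chi'+N_S\al}\si\le\pr{\chi'}\si-\theta_\si(x_S)+\theta_\si(x)<\pr\chi\si .
\]
Thus $e^\chi$ occurs in $\Sigma(\phi)$, and has the largest pairing with $\si$ there.

Next, let $n$ be the number of pairs and $k=\sum_jk_j=\sum_q(N_q+1)$. We claim that
\begin{equation}\label{eq:div}
\Sigma(\phi)=(1-e^{-\al})^n\psi\quad\text{with }\psi\in\bQ[\La],\quad\psi=e^{k\al}\,r(\psi).
\end{equation}
By linearity, we may assume that $\phi=\prod\phi_j$. Put $f_q=\phi_j(\mu_j)\phi_{j'}(\mu_{j'})$ for $q=(j,j')$. Then
\[
\Sigma(\phi)=\prod_{\ve_j=0}\phi_j(\mu_j)\cdot\prod_q\big(f_q-e^{N_q\al}r(f_q)\big).
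\]
The first product is $r$-invariant. The factor indexed by $q$ is divisible by $1-e^{-\al}$, and the quotient $\psi_q$ satisfies $\psi_q=e^{(N_q+1)\al}r(\psi_q)$. This proves \eqref{eq:div}.

Since $\pr\al\si>0$, the monomial $e^\chi$ occurs in $\psi$ and has the largest pairing with $\si$ there. By \eqref{eq:div}, the weight $r\chi+k\al=\chi+(k-\pr\chi{\al^\vee})\al$ also occurs in $\psi$. Hence $k\le\pr\chi{\al^\vee}$, which is \eqref{eq:goal}.\qed

\section{Tilting generators of given slope}\label{sec:slope}

In this section, we work on the slice and prove Theorem~\ref{thm:main}(a).

\subsection{Minimal complexes}\label{subsec:minimal}
A \emph{tilting generator} on $Z$ is a vector bundle $E$ such that $\Ext^{>0}(E,E)=0$ and $\RHom(E,-)$ kills no nonzero object of $D^-\Coh(Z)$. We always take $E$ to be $\bT$-equivariant. A \emph{twist} of a bundle is its tensor product with a character of $\bT$. Let $P_b$, $b\in B$, be the indecomposable equivariant summands of $E$, up to twist.

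The algebra $\End(E)$ has finite global dimension and is finite over the positively graded ring $\Bbbk[\cW]$. Hence $D^b\Coh^\bT(Z)$ is the bounded homotopy category of finite sums of twists of the $P_b$. Equivariant Hom spaces are finite-dimensional, so the Krull--Schmidt theorem holds. Every object $M$ is represented by a \emph{minimal complex} $M^\bullet$, unique up to isomorphism: a complex in which no component of the differential between indecomposable summands is invertible. Also $|B|$ is the rank of $K^\bT(Z)$ over $K^\bT(\mathrm{pt})$, so $|B|=|Z^T|$ by the localization theorem.

For a $T$-equivariant bundle $M$ on $Z$ and $\tau\in W\si$, put
\[
\ell_\tau(M)=\max\{\pr\chi\tau-\theta_\tau(y)\mid y\in Z^T,\ \chi\text{ is a weight of }M|_y\},
\]
with $\ell_\tau(0)=-\infty$. For $M\ne0$, the maximum is attained at a single point $y$. The weight spaces that attain it span the \emph{$\tau$-top} of $M$, a subspace of $M|_y$.

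\begin{definition}\label{def:slope}
A tilting generator $E$ \emph{has slope $s$} if, for every $\tau\in W\si$, the $\tau$-tops of the bundles $P_b$ are one-dimensional and lie at pairwise distinct points $y_\tau(b)\in Z^T$.
\end{definition}

\begin{rem}\label{rem:criterion}
Since $|B|=|Z^T|$, it is enough to check the following: for all $\tau$ and $y$, some equivariant summand of $E$ has a one-dimensional $\tau$-top at $y$.
\end{rem}

\begin{lem}\label{lem:level}
Let $E$ have slope $s$, and let $M\ne0$ be a $\bT$-equivariant vector bundle with minimal complex $M^\bullet$. Then, for every $\tau\in W\si$:
\begin{enumerate}[(a)]
\item $\ell_\tau(M^n)<\ell_\tau(M)$ for $n\ne0$;
\item if the $\tau$-top of $M$ lies at $y_\tau(b)$, then a twist of $P_b$ is a summand of $M^0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell=\max_n\ell_\tau(M^n)$. For $y\in Z^T$, let $C_y$ be the direct summand of the complex $M^\bullet|_y$ on which $\tau$ acts with weight $\ell+\theta_\tau(y)$. It is spanned by $\tau$-tops of indecomposable summands of the terms $M^n$, and some $C_y$ is nonzero.

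We claim that the differential of $C_y$ vanishes. Suppose that a component $P_b\otimes\chi\to P_{b'}\otimes\chi'$ of the differential maps one top isomorphically to the other. Then $y_\tau(b)=y_\tau(b')$, so $b=b'$. Comparing the $\bT$-weights of the tops gives $\chi=\chi'$. But a non-invertible equivariant endomorphism of $P_b$ is nilpotent, so it kills the top. This is a contradiction.

The complex $M^\bullet|_y$ is quasi-isomorphic to $M|_y$. So each $C_y$ is concentrated in degree $0$, and $\ell=\ell_\tau(M)$. Both statements follow.
\end{proof}

\begin{prop}\label{prop:unique}
Any two tilting generators $E$, $E'$ of slope $s$ are equiconstituted.
\end{prop}

\begin{proof}
Let $n$ be maximal with $\Ext^n(E,E')\ne0$. By Nakayama's lemma, $n$ is the top degree of the minimal $E$-complex of $E'$, and $-n$ is the bottom degree of the minimal $E'$-complex of $E$. Suppose that $n>0$.

Let $P$ be an indecomposable summand of the degree $n$ term of the first complex. Let $S\in D^b\Coh^\bT(Z)$ correspond to the simple quotient of the graded projective module $\Hom(E,P)$. By minimality, the nonzero morphism $P\to S$ factors through $P\to E'[n]$. Let $N^\bullet$ be the minimal $E'$-complex of $P$. It lives in degrees $\ge-n$, so $P\to E'[n]$ factors through $N^{-n}[n]$. Hence some indecomposable summand $P'$ of $N^{-n}$ has a nonzero morphism $P'[n]\to S$. This means that $P$ occurs in degree $n$ in the minimal $E$-complex of $P'$.

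Now Lemma~\ref{lem:level}(a), applied to $E$ and to $E'$, gives $\ell_\si(P)<\ell_\si(P')<\ell_\si(P)$. This is absurd, so $n=0$. By symmetry, $\Ext^{>0}(E',E)=0$ as well. Thus both minimal complexes are concentrated in degree $0$.
\end{proof}

\subsection{Splitting bundles and their characters}\label{subsec:splitting}
In this subsection and the next, we work over $k=\ol\bF_p$ with $p\gg0$. The variety $Z$, its symplectic form, and any fixed finite collection of bundles and maps come from a localization of $\bZ$, and keep their cohomological properties modulo $p$. In particular, $H^{>0}(Z,\cO_Z)=0$. Contracting the symplectic form with the Euler field gives a $T$-invariant primitive, and hence a restricted structure.

We identify the Frobenius twist $Z^{(1)}$ with $Z$. The Frobenius morphism $\mathrm{Fr}\colon Z\to Z^{(1)}$ is $T$-equivariant if $T$ acts on the target through $t\mapsto t^p$. We call this the \emph{Frobenius action}. Let $K$ be an algebraic closure of $k((h))$, let $R=K[\cW^{(1)}]$, and let $\wh R$ be its completion at $t^\om$. Put $\wh Z=Z^{(1)}_K\otimes_R\wh R$. Equivariance on $\wh Z$ refers to the infinitesimal neighborhoods of the central fiber. We use the following results.

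\begin{enumerate}[label=(Q\arabic*)]
\item There is a canonical Frobenius-constant quantization $\cO_h$ of $Z$, see \cite[Theorem~1.23]{BK08} and \cite[Sections~1.4,~2]{BV24}. It is a locally free sheaf of $\cO_{Z^{(1)}}[[h]]$-algebras with $\cO_h/h=\mathrm{Fr}_*\cO_Z$.
\item The algebra $\cO_h[h^{-1}]$ is Morita-equivalent to a central reduction of the algebra of differential operators on $Z$ \cite[Theorem~1]{BV24}. Since $H^1(\cO_Z)=H^2(\cO_Z)=0$, such reductions split on formal neighborhoods of the fibers of $\pi$ \cite{KT21}.
\end{enumerate}
So the pullback $\cB$ of $\cO_h$ to $\wh Z$ is $\send(\wh E)$ for a vector bundle $\wh E$, the \emph{splitting bundle}. We have $H^{>0}(\cO_h)=0$, hence $\Ext^{>0}(\wh E,\wh E)=0$. By rigidity, $\wh E$ is the completion of a $\bT$-equivariant bundle $E$ on $Z_K^{(1)}$; see Vologodsky's appendix to \cite{BFG06}, and compare \cite[Theorem~1.8]{Kal08}.

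Since $H^1(\cO_Z)=H^2(\cO_Z)=0$, each line bundle $\cL$ on $Z$ deforms to a locally free right $\cO_h$-module $\cL_h$, uniquely up to isomorphism. The algebra $\send_{\cO_h}(\cL_h)$ is again a Frobenius-constant quantization, with splitting bundle $\cL_h\otimes_{\cO_h}\wh E$. We call it the \emph{$\cL$-shift} of $\cO_h$.

\begin{lem}\label{lem:character}
The sheaves $\cO_h$, $\cL_h$ and $\wh E$ admit compatible equivariant structures for the Frobenius action. After replacing $\cO_h$ by a suitable shift, we have
\begin{equation}\label{eq:char}
\ch\wh E|_y=e^{p(\zeta+\sum_{j\le m}s_j'\iota(\mu_j))}\prod_{\al>0}[p]_\al^{\,n_\al(y)},
\qquad[p]_\al=\sum_{|n|<p/2}e^{n\al},
\end{equation}
for all $y=(\mu_j)\in Z^T$. Here $\zeta\in\La_\bQ$ does not depend on $y$, and $s_j'=s_j+O(1/p)$.
\end{lem}

\begin{proof}
The quantization $\cO_h$ is constructed by lifting the torsor of Darboux frames along a tower of group extensions, see \cite[Section~2]{BV24}. The first extension is split. For each of the others, the obstruction lies in $H^2$ of the coherent sheaf $\cO_Z/\cO_Z^p$ on $Z^{(1)}$, and the ambiguity lies in its $H^1$. Both groups vanish. The torsor is $T$-equivariant, and the $T$-equivariant cohomology of a coherent sheaf is the invariant part of its cohomology. So all the liftings can be chosen equivariantly. The same argument, with the sheaf $\cO_Z$, applies to $\cL_h$.

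The pullbacks of $\wh E$ to $T\times\wh Z$ under the action and the projection split the same algebra, so they differ by a line bundle. This line bundle is trivial over $1\in T$. It is therefore trivial, because $H^1(\cO_{\wh Z})=0$ and $T$ is connected with trivial Picard group. So the lifts of elements of $T$ to $\wh E$ that induce the given action on $\cB$ form an extension of $T$ by $\wh R^\times$. The group $\wh R^\times$ is the product of $\bG_m$ and a pro-unipotent group, so the extension splits.

Now $\End(\wh E|_y)$ has the same character as the fiber of $\mathrm{Fr}_*\cO_Z$ at $y$, namely $\prod_{\al>0}[p]_\al^{2n_\al(y)}$. The center of $G$ is connected, so roots are primitive in $\La$, and $[p]_\al$ is irreducible in the factorial ring $\bZ[\La]$. It is also self-dual. Hence $\ch\wh E|_y=e^{\zeta_y}\prod[p]_\al^{n_\al(y)}$ for some $\zeta_y\in\La$.

The weight of $\det\wh E$ at $y$ is $p^d\zeta_y$. By the description of line bundles in Sections~\ref{subsec:setting} and~\ref{subsec:levels}, formula \eqref{eq:char} holds for some $s'\in\bQ^m$. Passing to the $\cL$-shift tensors $\wh E|_y$ with $\cL|_y$. So we can change $ps'$ by any vector of a fixed lattice of full rank.
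\end{proof}

We fix $\cO_h$ and $\wh E$ as in the lemma, and from now on we divide all weights of the Frobenius action by $p$. For $y\in Z^T$, put
\[
\delta_\tau(y)=\tfrac12\sum_{\al>0}n_\al(y)|\pr\al\tau|,\qquad
\theta_\tau^\pm(y)=\pr\zeta\tau+\sum_{j\le m}s'_j(\mu_j,\tau)+(1\pm\tfrac1p)\delta_\tau(y).
\]
By \eqref{eq:mult}, we have $\theta^\pm_\tau(y)-\theta^\pm_\tau(y')=\theta_\tau(y)-\theta_\tau(y')+O(1/p)$. Since $s$ is generic, for $p\gg0$ and $y\ne y'$,
\begin{equation}\label{eq:same}
\theta^\pm_\tau(y)-\theta^\pm_\tau(y')\text{ and }\theta_\tau(y)-\theta_\tau(y')\text{ lie in the same component of }\bR\setminus\bZ .
\end{equation}

\subsection{Generation}
Let $R'\subset\wh R$ be the span of the $T$-eigenvectors. It is obtained from $R$ by completing the subring $R^T$. Equivariant maps between completions of equivariant bundles are defined over $Z'=Z_K^{(1)}\otimes_RR'$. We regard $\wh E$, with its Frobenius action, as a bundle on $Z'$. The number
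\[
D=\sum_{y\in Z^T}(2\delta_\si(y)+3)
\]
does not depend on $p$.

\begin{lem}\label{lem:nocancel}
Let $C$ be a bounded complex of vector bundles on $Z'$, equivariant for the Frobenius action. Suppose that, for each $y\in Z^T$, the $\si$-weights of the terms of $C|_y$ lie in an interval of length $2\delta_\si(y)+2$. If $\RHom(\wh E,C)\in D^{\le a}$, then $C\in D^{\le a+d+D}$.
\end{lem}

\begin{proof}
The Frobenius kernel of $T$ acts trivially on $Z'$. Decomposing $C$ under it, we may assume that all the $\si$-weights of all the $C|_y$ lie in one coset of $\bZ$. There are then at most $D$ pairs $(y,n)$ such that $n$ is a weight of a term of $C|_y$. By \eqref{eq:same}, the numbers $n-\theta_\si^+(y)$ attached to these pairs are distinct. List them as $l_1>l_2>\cdots$, and let $C_q$ be the weight component of the complex $C|_y$ that corresponds to $l_q$.

Let $Z^+$ be the set of points $z$ such that $\lim_{t\to0}\si(t)z$ exists. It is the preimage of a closed subset of $\operatorname{Spec}R$, and its infinitesimal neighborhoods do not change when we pass to $Z'$. Since $\dim R=2d$, the complex
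\[
\Gamma=R\Gamma_{Z^+}(\wh E^*\otimes C)[d]
\]
lies in $D^{\le a+d}$. We compute it by the usual filtration of local cohomology, cf.\ \cite{Tel00}. The set $Z^+$ is filtered by the Bia{\l}ynicki-Birula cells $S_y$, $y\in Z^T$, which are affine spaces of codimension $d$. Filter the local cohomology along $S_y$ by the order of the pole, and then by the order of vanishing at $y$. We obtain a filtration of $\Gamma$, finite in each weight, with associated graded
\[
\bigoplus_yC|_y\otimes V_y,\qquad V_y=\wh E^*|_y\otimes\Sym(T_y^*S_y\oplus N_y)\otimes\det N_y .
\]
Here $N_y$ is the normal space to $S_y$ at $y$. The $\si$-weights of $T^*_yS_y\oplus N_y$ are negative, and $\det N_y$ has weight $-2\delta_\si(y)$. By \eqref{eq:char}, the largest $\si$-weight of $V_y$ is $-\theta_\si^+(y)$, and it has multiplicity one.

So the weight $l_q$ component of $\Gamma$ has a finite filtration in which one graded piece is $C_q$, and all the others are sums of copies of $C_{q'}$ with $q'<q$. By the long exact sequences and induction on $q$, we get $C_q\in D^{\le a+d+q}$. Thus $C|_y\in D^{\le a+d+D}$ for all $y$. The support of the top cohomology sheaf of $C$ is closed and $T$-stable, so it meets the central fiber and contains a fixed point. The lemma follows.
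\end{proof}

\begin{prop}\label{prop:generation}
For $p\gg0$, the bundle $E$ is a tilting generator.
\end{prop}

\begin{proof}
By the contracting action, it suffices to show that $\wh E$ is a generator on $\wh Z$. Fix a very ample $T$-equivariant line bundle $\cL$ on $Z$, independently of $p$. Put $\wh E_j=(\cL^j)_h\otimes_{\cO_h}\wh E$. By uniqueness of deformations, $\wh E_{pj}\simeq\wh E\otimes(\cL^{(1)})^j$, and these bundles for $j\ge1$ generate. So it is enough to show that every $\wh E_j$, $j\ge1$, lies in the thick subcategory $\langle\wh E\rangle$.

\emph{Step 1: reduction to finitely many $j$.} Put $\cF_0=\cO_Z$. For $0\le i\le2d$, choose inductively exact sequences
\[
0\to\cF_{i+1}\to(\cL^{-j_i})^{\oplus m_i}\to\cF_i\to0\qquad\text{with }j_i\ge1,\quad H^1(\cF_i\otimes\cL^{j_i})=0 .
\]
We make these choices independently of $p$, and put $N=\max j_i$. Tensor the sequences with $\cL^j$. By the vanishing of $H^1$, the surjections lift one after another to maps of $\cO_h$-modules, starting from $(\cL^j)_h$; each kernel deforms the next $\cF_i\otimes\cL^j$. Tensoring with $\wh E$, we obtain the first $2d+1$ terms of a resolution of $\wh E_j$ by sums of the bundles $\wh E_{j-j_i}$. The group $\Ext^{2d+1}$ between vector bundles on $\wh Z$ vanishes, so $\wh E_j$ is a summand of this truncated resolution. Hence $\wh E_j\in\langle\wh E_{j-1},\dots,\wh E_{j-N}\rangle$ for all $j$. It remains to treat $\wh E_1,\dots,\wh E_N$.

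\emph{Step 2.} Let $\cG=\bigoplus_{j=1}^N\cL^j$. It has no higher cohomology, by the Grauert--Riemenschneider theorem in characteristic zero. Put $n=3d+D$. Truncating a $T$-equivariant free resolution of the module $\Gamma(\cG)$ gives a complex
\[
A_n\otimes\cO_Z\to\dots\to A_0\otimes\cO_Z\to\cG
\]
in degrees $[-n-1,0]$, whose derived global sections are concentrated in degree $-n-1$. Here the $A_i$ are finite-dimensional $T$-modules, again chosen independently of $p$.

The module $\Gamma(\cG_h)$ is a flat deformation of $\Gamma(\cG)$, so the resolution lifts equivariantly over $\Gamma(\cO_h)$. Tensoring the lifted complex with $\wh E$, we get an equivariant complex
\[
C=\big[A_n\otimes\wh E\to\dots\to A_0\otimes\wh E\to\wh E_1\oplus\dots\oplus\wh E_N\big]
\]
with $\RHom(\wh E,C)\in D^{\le-n-1}$. The $\si$-weights of $\wh E|_y$ lie in an interval of length $2\delta_\si(y)$. Those of $A_i$ and $\cG|_y$, divided by $p$, lie in $[-1,1]$ for $p\gg0$. So Lemma~\ref{lem:nocancel} gives $C\in D^{\le-2d-1}$.

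The morphism $\wh E_1\oplus\dots\oplus\wh E_N\to C$ is therefore zero. Hence its source is a summand of the complex $[A_n\otimes\wh E\to\dots\to A_0\otimes\wh E]$, and lies in $\langle\wh E\rangle$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}
Uniqueness is Proposition~\ref{prop:unique}. We show that the generator $E$ above has slope $s$.

A torus-equivariant structure on an indecomposable bundle is unique up to a character. So the Krull--Schmidt theorem gives $\wh E\simeq\bigoplus_bM_b\otimes\wh P_b$ as bundles with the Frobenius action, where the $M_b$ are nonzero $T$-modules. Fix $\tau$, and let $m_b$ be the largest $\tau$-weight of $M_b$. By \eqref{eq:char}, the largest $\tau$-weight of $\wh E|_y$ is $\theta^-_\tau(y)$, with multiplicity one. Hence
\[
\pr\chi\tau-\theta_\tau^-(y)\le-m_b\quad\text{for all }b,\ y\text{ and all weights }\chi\text{ of }P_b|_y .
\]
For each $y$, equality holds for exactly one $b$ and one weight, of multiplicity one. For this $b$, the maximum of $\pr\chi\tau-\theta^-_\tau(y')$ over all $y'$ and all weights of $P_b|_{y'}$ is attained at $y$. The numbers $\pr\chi\tau$ are integers, so by \eqref{eq:same} the same is true with $\theta_\tau$ in place of $\theta_\tau^-$. By Remark~\ref{rem:criterion}, $E$ has slope $s$.

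The change of base field is the standard one, as in \cite{BK04,Kal08}. Since $\Ext^{>0}(E,E)=0$, the bundles $P_b$ lift $\bT$-equivariantly over the Witt vectors of $K$. The lifts algebraize by the contracting action, and their sum is a tilting generator on the generic fiber. Spreading out and specializing gives tilting generators over $\ol\bQ$ and over $\ol\bF_p$, and hence over $\Bbbk$. These operations preserve the characters of the bundles $P_b$ at the fixed points, so by Remark~\ref{rem:criterion} they preserve the slope.\qed

\section{Extension to the convolution variety}\label{sec:ext}

In this section, we return to the field $\Bbbk$, fix a tilting generator $E$ of slope $s$ with summands $P_b$, and extend it to $X$.

\subsection{Triangularity}
Call a $T$-equivariant bundle $Q$ on $Z$ \emph{symmetric} if $\ch Q|_{wy}=w\ch Q|_y$ for all $y\in Z^T$ and $w\in W_\om$. For such $Q$, the formula
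\[
\phi_Q(wy)=w\ch Q|_y,\qquad w\in W,\ y\in Z^T,
\]
defines a function on $F$.

\begin{lem}\label{lem:symmetric}
Let $Q\ne0$ be symmetric. Then $\phi_Q\in\cR$ and $\ell(\phi_Q)=\max_\tau\ell_\tau(Q)$. If the leading point of $\phi_Q$ is $wy$ with $y\in Z^T$, then the $w^{-1}\si$-top of $Q$ lies at $y$.
\end{lem}

\begin{proof}
By Section~\ref{subsec:setting}, we have $\ch Q|_y=\sum_kf_k\ch\cV_k|_y$ for all $y$, where the $\cV_k$ are tautological and $f_k\in\bZ[\La]$. Averaging over $W_\om$, we may take $f_k\in\bQ[\La]^{W_\om}$. Then $f_k$ is the value at $-\om$ of a $W$-equivariant function on $W\la_{m+1}$, so $\phi_Q\in\cR$. The other claims follow from the identity $\pr{w\chi}\si-\theta_\si(wy)=\pr\chi\tau-\theta_\tau(y)$ for $\tau=w^{-1}\si$.
\end{proof}

The normalizer of $T$ in $L_\om$ acts on the category of $\bT$-equivariant bundles on $Z$.

\begin{lem}\label{lem:rigid}
This action takes each $P_b$ to a twist of $P_b$.
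\end{lem}

\begin{proof}
Let $P=P_b$. The complexes $\RHom(P,g^*P)^{\bG_m}$, $g\in L_\om$, are the fibers of a perfect complex on $L_\om$. The fiber at $1$ is concentrated in degree $0$. So the identity of $P$ extends to a family of $\bG_m$-equivariant maps $P\to g^*P$ for $g$ near $1$. These maps are isomorphisms on a smaller neighborhood, since this can be checked on the proper fiber $\pi^{-1}(t^\om)$. As $L_\om$ is connected, $g^*P\simeq P$ as $\bG_m$-equivariant bundles for every $g\in L_\om$.

Let $g$ normalize $T$. Decompose such an isomorphism $f$ and its inverse $f'$ into $T$-weight components. Then $1=\sum_\chi f'_{-\chi}f_\chi$ in a local ring, so one of the terms is invertible. The corresponding $f_\chi$ identifies $g^*P$ with a twist of $P$.
\end{proof}

\begin{prop}\label{prop:triangular}
There is a function $\ell\colon B\to\bR$ with the following property. For every $b\in B$ there is a tautological bundle $\cV$ such that the minimal complex of $\cV|_Z$ contains a twist of $P_b$ in degree $0$, and in all other degrees contains only twists of bundles $P_a$ with $\ell(a)<\ell(b)$.
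\end{prop}

\begin{proof}
Consider the nonzero symmetric bundles $Q$ that are sums of twists of $P_b$. They exist by Lemma~\ref{lem:rigid}: sum the translates of $P_b$ over $W_\om$. The numbers $\ell(\phi_Q)$ lie in finitely many cosets of $\bZ$, and are bounded below by Proposition~\ref{prop:minimal}. Let $\ell(b)$ be the smallest of them, and fix $Q$ that attains it. Write the leading point of $\phi_Q$ as $x=wy$ with $y\in Z^T$, and put $\tau=w^{-1}\si$. By Lemma~\ref{lem:symmetric}, $y=y_\tau(b)$.

Apply Proposition~\ref{prop:minimal} to $x$. We get $\unu$ such that $\phi_\unu$ has leading point $x$ and $\ell(\phi_\unu)\le\ell(b)$. Let $\cV$ be the tautological bundle attached to $(\nu_1,\dots,\nu_m)$. Let $V$ be the representation of $L_\om$ with character $w_{-\om}\ch V_{m+1}(\nu_{m+1})$. The bundle $M=\cV|_Z\otimes V$ is $L_\om\times\bG_m$-equivariant, and $\phi_M=\phi_\unu$. Its minimal complex is that of $\cV|_Z$ tensored with $V$, so it suffices to prove the assertion for $M$.

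By Lemma~\ref{lem:symmetric}, the $\tau$-top of $M$ lies at $y_\tau(b)$. So $M^0$ contains a twist of $P_b$, by Lemma~\ref{lem:level}(b).

Write $M^n=\bigoplus_aM^n_a$, where $M_a^n$ is a sum of twists of $P_a$. By Lemma~\ref{lem:rigid} and the uniqueness of minimal complexes, each $M^n_a$ is symmetric. If $n\ne0$ and $M_a^n\ne0$, then Lemma~\ref{lem:level}(a) gives
\[
\ell(a)\le\max_{\tau'}\ell_{\tau'}(M^n_a)<\max_{\tau'}\ell_{\tau'}(M)=\ell(\phi_\unu)\le\ell(b).\qedhere
\]
\end{proof}

\subsection{Removing the lower terms}
For a $\bT$-equivariant bundle $Q$ on $Z$, let $\add Q$ be the category of summands of finite sums of twists of $Q$. Call an $H$-equivariant vector bundle $\cQ$ on $X$ \emph{good} if $\cQ|_Z\in\add E$.

\begin{lem}\label{lem:cones}
Let $\cQ$ be good, put $Q=\cQ|_Z$, and suppose that $P_b\notin\add Q$. Let $\cM\in D^b\Coh^H(X)$. Assume that $\cM|_Z$ is represented by a bounded complex $M^\bullet$ in $\add E$, such that $M^0$ contains a twist of $P_b$ and $M^n\in\add Q$ for $n\ne0$. Then there is a good bundle whose restriction to $Z$ contains a twist of $P_b$.
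\end{lem}

\begin{proof}
Suppose that the top degree $n$ of $M^\bullet$ is positive. Represent $R\pi_*R\shom(\cQ,\cM)$ by a complex of $H$-equivariant coherent sheaves on $Y$. The variety $Y$ has an equivariant ample line bundle, so some equivariant vector bundle $\cF$ surjects onto the $n$-cycles of this complex. By adjunction, we get an $H$-equivariant morphism
\[
\cQ\otimes\pi^*\cF[-n]\to\cM .
\]
Its restriction to $Z$ is given by a map $f\colon Q'\to M^n$, where $Q'=(\cQ\otimes\pi^*\cF)|_Z\in\add Q$.

By \ref{G1} and flat base change, restriction to the slice is exact on equivariant sheaves and commutes with $R\pi_*$. So $f$ induces a surjection
\[
\Hom(Q,Q')\to\operatorname{coker}\big(\Hom(Q,M^{n-1})\to\Hom(Q,M^n)\big).
\]
Since $M^n\in\add Q$, the map $Q'\oplus M^{n-1}\to M^n$ is a split surjection. Therefore the cone of our morphism is represented on $Z$ by the complex obtained from $M^\bullet$ by deleting $M^n$ and replacing $M^{n-1}$ with the kernel of this surjection. By Krull--Schmidt, this only changes summands that lie in $\add Q$. So the cone satisfies the assumptions of the lemma. Repeating the step, we arrange that $M^n=0$ for $n>0$.

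Now suppose that the bottom degree $-n$ is negative. Applying the same construction to $R\pi_*R\shom(\cM,\cQ)$, we get a morphism $\cM\to\cQ\otimes\pi^*\cF^*[n]$. On $Z$, it gives a split injection $M^{-n}\to M^{-n+1}\oplus Q''$ with $Q''\in\add Q$. Replace $\cM$ by the cone of this morphism shifted by $[-1]$. This deletes $M^{-n}$ and replaces $M^{-n+1}$ with the cokernel of the injection. The assumptions still hold, and no terms of positive degree appear.

After finitely many steps, $M^\bullet$ is concentrated in degree $0$. The morphism $H\times Z\to X$ is smooth and surjective, and the pullback of $\cM$ along it is the pullback of $M^0$ from $Z$. So $\cM$ is a vector bundle, and it is good.
\end{proof}

\subsection{Proof of the main results}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We show, by induction on $\ell(b)$, that a twist of each $P_b$ occurs in the restriction of a good bundle. Let $\cQ$ be the sum of the good bundles found for all $a$ with $\ell(a)<\ell(b)$; it may be zero. If $P_b\in\add\cQ|_Z$, there is nothing to prove. Otherwise, apply Lemma~\ref{lem:cones} to $\cQ$ and the tautological bundle of Proposition~\ref{prop:triangular}. The sum $\cE$ of the resulting bundles over all $b\in B$ is $H$-equivariant, and $\cE|_Z$ is equiconstituted with $E$.

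It remains to drop the assumptions on $G$ made in Section~\ref{subsec:setting}. Restrict the equivariance of $\cE$ to $G^{\mathrm{sc}}(\cO)\rtimes\bG_m$, where $G^{\mathrm{sc}}$ is the derived group. The finite center of $G^{\mathrm{sc}}$ acts trivially on $X$, so $\cE$ is a sum of eigenbundles for it. Tensor each of them with a nonzero representation of $G^{\mathrm{sc}}$ with the opposite central character. This only changes multiplicities. The center now acts trivially, and its order is prime to the characteristic. So the new bundle is equivariant for $G^{\mathrm{ad}}(\cO)\rtimes\bG_m$, and hence for the original group $G(\cO)\rtimes\bG_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
We argue as in \cite[Corollary~4.2]{DK26}. By equivariance, the restriction of $\cE$ to the open subset $U\times Z\subset X$ is $\cO_U\boxtimes\cE|_Z$, which is a tilting generator. The same holds over every translate of the affine open subset $U\times\cW\subset Y$, and these translates cover $Y$. So $\cE$ is a relative tilting generator.

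The functor $R\pi_*\shom(\cE,-)$ has the left adjoint $-\otimes^L_\cA\cE$, both with and without equivariance. Invertibility of the unit and the counit, and preservation of boundedness, can be checked locally on $Y$ after forgetting the equivariance. There they hold by \cite[Lemma~1.2]{Kal08}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:t}]
There are finitely many orbits on $Y$, and their dimensions have the same parity. So equivariant $\cA$-modules carry the perverse coherent t-structure for the middle perversity, and its heart has finite length; see \cite{AB10} and \cite[Theorem~2.1, Section~4.4]{DK26}. We transport this t-structure by Theorem~\ref{thm:main}(c).

An object $\cM$ lies in either half of it exactly when $R\pi_*\shom(\cE,\cM)$ lies in the corresponding half of the perverse coherent t-structure on $Y$. This condition is local on $Y$, and is stable under sums and summands. Any two choices of $\cE$ are equiconstituted over each translate of $U\times\cW$, so they give the same t-structure.
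\end{proof}

\begin{thebibliography}{KWWY14}

\bibitem[AB10]{AB10} D.~Arinkin, R.~Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. \textbf{10} (2010).

\bibitem[BFG06]{BFG06} R.~Bezrukavnikov, M.~Finkelberg, V.~Ginzburg, \emph{Cherednik algebras and Hilbert schemes in characteristic $p$}, Represent. Theory \textbf{10} (2006); arXiv:math/0312474.

\bibitem[BK04]{BK04} R.~Bezrukavnikov, D.~Kaledin, \emph{McKay equivalence for symplectic resolutions of quotient singularities}, Proc. Steklov Inst. Math. \textbf{246} (2004).

\bibitem[BK08]{BK08} R.~Bezrukavnikov, D.~Kaledin, \emph{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[BM13]{BM13} R.~Bezrukavnikov, I.~Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. \textbf{178} (2013).

\bibitem[BV24]{BV24} E.~Bogdanova, V.~Vologodsky, \emph{On the Bezrukavnikov--Kaledin quantization of symplectic varieties in characteristic $p$}, Compos. Math. \textbf{160} (2024); arXiv:2011.08259.

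\bibitem[CK20]{CK20} S.~Cautis, C.~Koppensteiner, \emph{Exotic t-structures and actions of quantum affine algebras}, J. Eur. Math. Soc. \textbf{22} (2020).

\bibitem[DK26]{DK26} I.~Dumanski, V.~Krylov, \emph{Noncommutative resolutions of affine Schubert varieties in type A and canonical bases}, arXiv:2606.15981.

\bibitem[Hik20]{Hik20} T.~Hikita, \emph{Elliptic canonical bases for toric hyper-K\"ahler manifolds}, preprint (2020).

\bibitem[Kal08]{Kal08} D.~Kaledin, \emph{Derived equivalences by quantization}, Geom. Funct. Anal. \textbf{17} (2008); arXiv:math/0504584.

\bibitem[KWWY14]{KWWY14} J.~Kamnitzer, B.~Webster, A.~Weekes, O.~Yacobi, \emph{Yangians and quantizations of slices in the affine Grassmannian}, Algebra Number Theory \textbf{8} (2014).

\bibitem[KT21]{KT21} D.~Kubrak, R.~Travkin, \emph{Resolutions with conical slices and descent for the Brauer group classes of certain central reductions of differential operators in characteristic $p$}, Int. Math. Res. Not. (2021), no.~19; arXiv:1611.08340.

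\bibitem[Los21]{Los21} I.~Losev, \emph{Localization theorems for quantized symplectic resolutions}, arXiv:2103.11193.

\bibitem[Oko17]{Oko17} A.~Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, IAS/Park City Math. Ser. \textbf{24} (2017).

\bibitem[Pro84]{Pro84} R.~Proctor, \emph{Bruhat lattices, plane partition generating functions, and minuscule representations}, European J. Combin. \textbf{5} (1984).

\bibitem[Ste75]{Ste75} R.~Steinberg, \emph{On a theorem of Pittie}, Topology \textbf{14} (1975).

\bibitem[Stem01]{Stem01} J.~Stembridge, \emph{Minuscule elements of Weyl groups}, J. Algebra \textbf{235} (2001).

\bibitem[Tel00]{Tel00} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000).

\bibitem[TU10]{TU10} Y.~Toda, H.~Uehara, \emph{Tilting generators via ample line bundles}, Adv. Math. \textbf{223} (2010).

\bibitem[VdB04]{VdB04} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004).

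\bibitem[Web19]{Web19} B.~Webster, \emph{Coherent sheaves and quantum Coulomb branches I: tilting bundles from integrable systems}, arXiv:1905.04623.

\end{thebibliography}

\end{document}
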